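\documentclass[a4paper,leqno]{amsart}
\usepackage{amsfonts}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{{\mathbb R}}
\newcommand{\huno}{{\mathcal H}^{1}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\hb}{L^{1,2}}
\newcommand{\K}{{\mathcal K}(\overline\Om)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title[Quasi-static growth of a connected crack]
{Quasi-static growth of a connected crack:\\
a short proof of the existence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of G. Dal Maso and R. Toader on the
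existence of irreversible quasi-static evolutions of a connected crack in
two-dimensional anti-plane elasticity. The bulk energy is written as the
squared norm of an orthogonal projection onto a space of divergence-free
fields. One cut-off estimate then shows that a crack contains a finite set
with the following property: every connected crack through this set releases
almost as much energy as the given one. In the passage from discrete to
continuous time this fact replaces the continuity theorem for minimizers,
together with the potential theory on which it rests.
\end{abstract}
\maketitle

{\small
\noindent{\bf Keywords:} brittle fracture, quasi-static evolution,
energy minimization, duality, Hausdorff convergence.

\smallskip
\noindent{\bf 2020 Mathematics Subject Classification:}
74R10, 35R35, 49Q10, 49J45.
}

\section{INTRODUCTION}

According to A.~Griffith \cite{Gri}, a crack advances when the elastic energy
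it releases pays for the new surface. G.A.~Francfort and J.-J.~Marigo
\cite{FM} turned this principle into a variational model which also selects
the path of the crack. The first existence theorem for this model in
continuous time is due to G.~Dal Maso and R.~Toader \cite{DT}, and concerns
{\it connected cracks\/} under {\it anti-plane shear\/}. Our aim is to prove
their theorem, with the same hypotheses and conclusions, by a shorter and more
elementary argument.

The setting is the following. The cross section of the body is a {\it bounded
simply connected open set\/} $\Om\subset\R^2$ with {\it Lipschitz boundary\/},
so that $\partial\Om$ is a Jordan curve. The displacement is prescribed on a
relatively open set $\partial_D\Om\subset\partial\Om$ with finitely many
connected components. A {\it crack\/} is a compact connected, possibly empty,
set $K\subset\overline\Om$ with $\huno(K)<+\infty$, where $\huno$ is the
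one-dimensional Hausdorff measure. The class of all cracks is denoted by $\K$.
To a boundary displacement $g\in H^1(\Om)$ and a crack $K$ one associates the
{\it total energy\/}
\begin{equation}\label{energy}
\E(g,K):=\min_v\Big\{\int_{\Om\setminus K}|\nabla v|^2dx+\huno(K):
v=g\hbox{ on }\partial_D\Om\setminus K\Big\}\,,
\end{equation}
where $v$ ranges over the Deny-Lions space $\hb(\Om\setminus K)$ (see
Section~\ref{prel}). The result to be proved is \cite[Theorem~1.1]{DT}.

\begin{theorem}\label{main}
For every $g\in AC([0,1];H^1(\Om))$ and every $K_0\in\K$ there is a map
$K\colon[0,1]\to\K$ with the following properties:
\begin{itemize}
\item[(a)] $K_0\subset K(s)\subset K(t)$ whenever $0\le s\le t\le1$;
\item[(b)] $\E(g(0),K(0))\le\E(g(0),H)$ for every $H\in\K$ containing $K_0$;
\item[(c)] $\E(g(t),K(t))\le\E(g(t),H)$ for every $t\in(0,1]$ and every
$H\in\K$ containing $\bigcup_{s<t}K(s)$;
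\item[(d)] the function $t\mapsto\E(g(t),K(t))$ belongs to $AC([0,1])$;
\item[(e)] $\frac{d}{ds}\E(g(t),K(s))\big|_{s=t}=0$ for a.e.\ $t\in[0,1]$.
\end{itemize}
In addition, for any map $K\colon[0,1]\to\K$, conditions (a)--(e) imply
\begin{itemize}
\item[(f)] $\displaystyle\frac{d}{dt}\E(g(t),K(t))=
2\int_{\Om\setminus K(t)}\nabla u(t)\cdot\nabla\dot g(t)\,dx$\quad
for a.e.\ $t\in[0,1]$,
\end{itemize}
where $u(t)$ is any minimizer in (\ref{energy}) for the data $g(t)$ and $K(t)$.
\end{theorem}

The evolution is obtained as a limit of discrete-time evolutions, and the
difficulty is to show that minimality survives in the limit. In \cite{DT}, and
in the extension \cite{DT2} to cracks with a bounded number of components, this
is deduced from the continuity of the minimizers of (\ref{energy}) under
Hausdorff convergence of the cracks, a result related to \cite{CD} and based on
the duality argument of \cite{BV}. Its proof has three stages. One constructs
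harmonic conjugates which are constant quasi-everywhere on the crack, passes to
the limit by \v Sver\'ak's theorem \cite{Sve}, and returns to the original
problem by a capacitary density theorem. The same scheme is used in \cite{EP}.
In the lecture notes \cite{DM}, for cracks which do not touch the boundary,
\v Sver\'ak's theorem is replaced by a pointwise estimate of Maz'ya. Planar
elasticity was treated in \cite{Ch}, again by duality. The jump transfer method
of \cite{FL} needs no connectedness, but works in a different formulation and
relies on the fine structure of $SBV$ functions.

The proof given here uses none of these three stages, and no jump transfer. In
Section~\ref{proj} we write the bulk energy as $\|P_K\nabla g\|^2$, where $P_K$
is the orthogonal projection onto the closure of a space of {\it smooth\/}
divergence-free fields. Lower semicontinuity with respect to $K$ is then
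immediate. In Section~\ref{stab} we prove the only substantial estimate
(Theorem~\ref{finite}): {\it up to a small error, the energy released by a
crack is also released by every crack which passes through a suitable finite
subset of it\/}. Thus a competitor for a limit crack can be transferred to the
approximating cracks just by attaching finitely many points to them. In
Section~\ref{incr} the equivalence of (e) and (f) is read off from the
monotonicity of the projections, and in Section~\ref{evol} we construct the
evolution. The only results used without proof are the textbook facts listed in
Section~\ref{prel}. We do not reprove the continuity theorem of \cite{DT} for
arbitrary sequences of cracks, since it is not needed.

Several ingredients are borrowed. The time discretization comes from \cite{FM}
and \cite{DT}, and the selection principle for increasing sets from \cite{DT2}
and \cite{DM}. Duality and stream functions come from \cite{BV}, \cite{DT}, and
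\cite{Ch}, and the Helmholtz decomposition is used in a way close to ours in
\cite[Section~3]{GT}. The device of attaching short arcs to the approximating
cracks appears in \cite{DT}. In \cite{EP} it serves to connect them with the
Neumann boundary, and, as here and in \cite{FL}, the convergence of the
gradients is deduced from unilateral minimality. The Poincar\'e inequality on
circles is classical and also occurs in \cite{EP}. Combining such an inequality
with a cut-off is familiar from the theory of Hardy inequalities (see, e.g.,
\cite{An}), and in \cite{CGP} the energy release is estimated by modifying the
stress near the crack. The lower energy inequality is obtained by Riemann sums,
as in \cite{DFT}. What appears to be new is Theorem~\ref{finite}, with its
direct proof, and the reduction of Theorem~\ref{main} to it.

\section{NOTATION AND PRELIMINARIES}\label{prel}

We write $(\cdot|\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of
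$L^2:=L^2(\Om;\R^2)$, and $B_r(x)$ for the open disc with centre $x$ and radius
$r$. We set $R(y_1,y_2):=(-y_2,y_1)$ and
$$
N:=\partial\Om\setminus\partial_D\Om\,.
$$
The set $N$ is compact and has finitely many connected components. By the
Jordan curve theorem $\R^2\setminus\overline\Om$ is connected. Near each of its
points $\overline\Om$ is a bi-Lipschitz image of a convex set. Hence, if
$z_n\to z$ in $\overline\Om$, then $z_n$ and $z$ can be joined in
$\overline\Om$ by paths whose lengths tend to $0$.

For an open set $A\subset\R^2$, the space $\hb(A)$ consists of all
$v\in L^2_{loc}(A)$ with $\nabla v\in L^2(A;\R^2)$. Let $K\in\K$ and
$w\in\hb(\Om\setminus K)$. Since $K$ has zero area, $\nabla w$ is an element of
$L^2$. Near every point of $\partial_D\Om\setminus K$ the function $w$ is of
class $H^1$ up to the boundary (see \cite[Section~1.1.11]{Ma}), and boundary
conditions are understood in the sense of traces. This is equivalent to the
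quasi-everywhere formulation of \cite{DT}. As usual, $w=0$ on
$\partial_D\Om\setminus K$ if and only if the extension of $w$ by $0$ outside
$\Om$ is of class $H^1$ near every point of $\partial_D\Om\setminus K$.

For compact subsets of $\overline\Om$, we write $K_n\to K$ if
$\dist(\cdot,K_n)\to\dist(\cdot,K)$ uniformly on $\overline\Om$, with the
convention $\dist(x,\emptyset):=1+\diam\Om$. This is convergence in the
Hausdorff metric, and $\emptyset$ is an isolated point. We need three classical
facts about it and about continua (see
\cite[Theorems~3.16 and~3.18, Lemma~3.12]{Fa}).

\begin{theorem}\label{classical}
{\rm(i) (Blaschke)} Every sequence of compact subsets of $\overline\Om$ has a
convergent subsequence.

{\rm(ii) (Go\l\c ab)} If $K_n\in\K$ and $K_n\to K$, then $K$ is connected and
$\huno(K)\le\liminf_n\huno(K_n)$.

{\rm(iii)} Every $K\in\K$ is path connected.
\end{theorem}

The next statement is de Rham's characterization of gradients (see
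\cite[Lemma~III.1.1]{Ga}, applied to each connected component).

\begin{proposition}\label{derham}
Let $U\subset\R^2$ be open and let $\xi\in L^2(U;\R^2)$. If
$\int_U\xi\cdot\sigma\,dx=0$ for every divergence-free
$\sigma\in C^\infty_c(U;\R^2)$, then $\xi=\nabla w$ for some
$w\in H^1_{loc}(U)$.
\end{proposition}

Applying the extension operator of \cite[Chapter~VI, Theorem~5]{St} to a
function minus its mean value on $\Om$, and using the Poincar\'e inequality,
one gets the following result.

\begin{proposition}\label{ext}
There is a constant $C_\Om$ such that every $\varphi\in C^\infty(\R^2)$
coincides on $\overline\Om$ with a function $\psi\in C^1(\R^2)$ satisfying
$\|\nabla\psi\|_{L^2(\R^2;\R^2)}\le C_\Om\|\nabla\varphi\|$.
\end{proposition}

Finally, we use Helly's theorem: a uniformly bounded sequence of monotone real
functions on $[0,1]$ has a subsequence which converges at every point. We also
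use the fact that an absolutely continuous function with values in a Hilbert
space is differentiable a.e.\ and is the integral of its derivative.

\section{THE BULK ENERGY AS A PROJECTION}\label{proj}

In this section we put problem (\ref{energy}) in dual form. For $K\in\K$ let
$$
U_K:=\R^2\setminus(K\cup N)\,,\qquad
\Ss(K):=\{\sigma\in C^\infty_c(U_K;\R^2):{\rm div}\,\sigma=0\}\,.
$$
Note that these fields may cross $\partial_D\Om\setminus K$. Let $Y(K)$ be the
closure in $L^2$ of their restrictions to $\Om$, and let $P_K$ be the
orthogonal projection of $L^2$ onto $Y(K)$. If $K\subset H$, then
$Y(H)\subset Y(K)$, and therefore
\begin{equation}\label{mono}
\|P_Kf\|^2-\|P_Hf\|^2=\|P_Kf-P_Hf\|^2\ge0\qquad\hbox{for every }f\in L^2\,.
\end{equation}

\begin{lemma}\label{dual}
Let $g\in H^1(\Om)$ and $K\in\K$. The minimum in (\ref{energy}) is attained,
every minimizer $u$ satisfies $\nabla u=P_K\nabla g$, and
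$$
\E(g,K)=\|P_K\nabla g\|^2+\huno(K)\,.
$$
\end{lemma}

\begin{proof}
We claim that
$$
Y(K)^\perp=\{\nabla w: w\in\hb(\Om\setminus K),\
w=0\hbox{ on }\partial_D\Om\setminus K\}\,.
$$
The set $U_K$ is the union of $\Om\setminus K$, $\partial_D\Om\setminus K$, and
$\R^2\setminus\overline\Om$. If $w$ is as above, its extension by $0$ belongs
to $H^1_{loc}(U_K)$. Hence
$(\nabla w|\sigma)=-\int_{U_K}w\,{\rm div}\,\sigma\,dx=0$ for every
$\sigma\in\Ss(K)$. Conversely, let $\xi\in Y(K)^\perp$ and extend it by $0$. By
Proposition~\ref{derham} we have $\xi=\nabla w$ with $w\in H^1_{loc}(U_K)$. On
the connected set $\R^2\setminus\overline\Om$ the function $w$ is equal to a
constant, which we may take to be $0$. Then $w=0$ on
$\partial_D\Om\setminus K$, and the claim is proved.

Thus the gradients of the functions admissible in (\ref{energy}) form the
affine space $\nabla g+Y(K)^\perp$, whose unique element of least norm is
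$P_K\nabla g$.
\end{proof}

The next lemma gives the lower semicontinuity of the bulk energy, and also
shows that an upper bound on the energies forces strong convergence.

\begin{lemma}\label{lsc}
Let $K_n,K\in\K$ with $K_n\to K$, and let $f\in L^2$. Then
$$
\|P_{K_n}f\|^2=\|P_Kf\|^2+\|P_{K_n}f-P_Kf\|^2+o(1)
\qquad\hbox{as }n\to\infty\,.
$$
\end{lemma}

\begin{proof}
Each element of $\Ss(K)$ belongs to $\Ss(K_n)$ for $n$ large. By density,
$P_{K_n}\sigma\to\sigma$ for every $\sigma\in Y(K)$. For $\sigma:=P_Kf$ this
gives $(P_{K_n}f|\sigma)=(f|P_{K_n}\sigma)\to(f|\sigma)=\|\sigma\|^2$. It
remains to expand $\|P_{K_n}f-\sigma\|^2$.
\end{proof}

\section{CONVERGENCE OF STABLE CRACKS}\label{stab}

We say that $K\in\K$ is {\it stable\/} for $g\in H^1(\Om)$ if
$\E(g,K)\le\E(g,H)$ for every $H\in\K$ containing $K$. In this section we show
that stability passes to the limit. We begin with the key estimate.

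\begin{theorem}\label{finite}
Let $K\in\K$ have more than one point, let $f\in L^2$, and let $\eta>0$. Then
there is a finite set $F\subset K$ such that
$$
\|P_{K'}f\|\le\|P_Kf\|+\eta\qquad
\hbox{for every }K'\in\K\hbox{ containing }F\,.
$$
\end{theorem}

\begin{proof}
Let $N_1$ be the union of the components of $N$ which meet $K$, and let
$N_2:=N\setminus N_1$. Let $\e>0$ be so small that $\diam K>6\e$ and that no
point of $N_2$ lies within distance $2\e$ of $K$. Choose a maximal family
$x_1,\dots,x_k$ of points of $K$ with mutual distances at least $\e$. We define
$F$ as the set formed by these points and by one point of $K$ on each component
of $N_1$.

By maximality the discs $B_\e(x_i)$ cover $K$. Hence, setting
$A_\e:=\bigcup_iB_{2\e}(x_i)$, we can find $\chi\in C^\infty_c(A_\e)$ with
$0\le\chi\le1$, $|\nabla\chi|\le2/\e$, and $\chi=1$ near $K$. Since the discs
$B_{\e/2}(x_i)$ are disjoint, a comparison of areas shows that no point belongs
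to more than $25$ of the discs $B_{2\e}(x_i)$.

Let $K'\in\K$ contain $F$ and let $\sigma\in\Ss(K')$. Being smooth and
divergence-free in the whole plane, $\sigma$ can be written as
$R\nabla\varphi$ with $\varphi\in C^\infty(\R^2)$. The set $K'\cup N_1$ is
connected, because $K'\supset F$, and $\nabla\varphi=0$ near it. Subtracting a
constant, we may assume that $\varphi=0$ near $K'\cup N_1$. We split
$$
\sigma=\sigma_0+\sigma_1\,,\qquad
\sigma_0:=R\nabla\big((1-\chi)\varphi\big)\,,\qquad
\sigma_1:=R\nabla(\chi\varphi)\,.
$$
The field $\sigma_0$ is divergence-free and has compact support. It vanishes
near $K$, where $\chi=1$; near $N_1$, where $\varphi=0$; and near $N_2$, where
$\chi=0$ and $\sigma=0$. Therefore $\sigma_0\in\Ss(K)$.

Let us estimate $\sigma_1$. Fix $i$. As $\diam K>6\e$, some point of $K$ lies
outside $B_{3\e}(x_i)$, hence some $x_j$ lies outside $B_{2\e}(x_i)$. Since
$K'$ is connected and contains $x_i$ and $x_j$, it meets every circle
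$\partial B_r(x_i)$ with $0<r<2\e$. The function $\psi$ associated with
$\varphi$ by Proposition~\ref{ext} vanishes on $K'$, so it has a zero on each
of these circles. Consequently
$$
\int_{\partial B_r(x_i)}\psi^2\,d\huno
\le2\pi r\Big(\int_{\partial B_r(x_i)}|\nabla\psi|\,d\huno\Big)^2
\le(4\pi\e)^2\int_{\partial B_r(x_i)}|\nabla\psi|^2\,d\huno\,.
$$
Integrating in $r$ and summing over $i$ we get
$$
\int_{\Om\cap A_\e}\varphi^2\,dx
\le25\,(4\pi\e)^2\int_{\R^2}|\nabla\psi|^2\,dx
\le(20\pi C_\Om\,\e)^2\|\sigma\|^2\,.
$$
As $|\sigma_1|\le|\sigma|+|\nabla\chi|\,|\varphi|$, it follows that
$\|\sigma_1\|\le C\|\sigma\|$ with $C:=1+40\pi C_\Om$.

Now $\xi:=f-P_Kf$ is orthogonal to $\sigma_0$, while $\sigma_1$ vanishes
outside $A_\e$. Hence
$$
(f|\sigma)=(P_Kf|\sigma)+(\xi|\sigma_1)
\le\big(\|P_Kf\|+C\|\xi\|_{L^2(\Om\cap A_\e;\R^2)}\big)\|\sigma\|\,.
$$
Taking the supremum over all $\sigma\in\Ss(K')$ with $\|\sigma\|\le1$ we obtain
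$$
\|P_{K'}f\|\le\|P_Kf\|+C\|\xi\|_{L^2(\Om\cap A_\e;\R^2)}\,.
$$
The last term does not depend on $K'$. It is less than $\eta$ for small $\e$,
because $A_\e$ lies in the $2\e$-neighbourhood of the compact set $K$, which
has zero area.
\end{proof}

We can now prove the main result of the section.

\begin{theorem}\label{closure}
Let $g_n\to g$ strongly in $H^1(\Om)$ and let $K_n,K\in\K$ with $K_n\to K$.
If $K_n$ is stable for $g_n$ for every $n$, then $K$ is stable for $g$, and
$P_{K_n}\nabla g\to P_K\nabla g$ strongly in $L^2$.
\end{theorem}

\begin{proof}
Let $f:=\nabla g$. It suffices to show that
\begin{equation}\label{goal}
\limsup_{n\to\infty}\|P_{K_n}f\|^2\le\|P_Hf\|^2+\huno(H\setminus K)
\end{equation}
for every $H\in\K$ containing $K$. Indeed, by Lemma~\ref{lsc} the left hand
side equals $\|P_Kf\|^2+\limsup_n\|P_{K_n}f-P_Kf\|^2$. So (\ref{goal}) gives
the stability of $K$, and the choice $H=K$ gives the convergence.

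Since projections are contractions, $\E(g_n,\cdot)-\E(g,\cdot)\to0$ uniformly
on $\K$. The stability of $K_n$ therefore yields
\begin{equation}\label{test}
\|P_{K_n}f\|^2\le\|P_{H_n}f\|^2+\huno(H_n\setminus K_n)+o(1)
\end{equation}
for every sequence of cracks $H_n\supset K_n$. If $K=\emptyset$, then
$K_n=\emptyset$ for $n$ large, and (\ref{goal}) follows by taking $H_n:=H$.

Let $K\neq\emptyset$. We may assume that $H$ has more than one point.
Otherwise we replace $H$ by an arbitrarily short arc of $\overline\Om$
containing it; by (\ref{mono}) this increases the right hand side of
(\ref{goal}) at most by the length of the arc. Given $\eta>0$, let
$F\subset H$ be the finite set provided by Theorem~\ref{finite} for the crack
$H$. By Theorem~\ref{classical}(iii), for each $y\in F$ there is a path in $H$
from $y$ to $K$. We stop it at its first point $z_y$ in $K$, and call $T_y$ its
image, so that $T_y\subset(H\setminus K)\cup\{z_y\}$. Since $K_n\to K$, for $n$
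large we can join $z_y$ to $K_n$ by a path in $\overline\Om$ whose image
$S^n_y$ satisfies $\huno(S^n_y)\to0$. The set
$$
H_n:=K_n\cup\bigcup_{y\in F}(T_y\cup S^n_y)
$$
is a crack which contains $K_n$ and $F$. Hence
$$
\|P_{H_n}f\|\le\|P_Hf\|+\eta\,,\qquad
\huno(H_n\setminus K_n)\le\huno(H\setminus K)+o(1)\,.
$$
Inserting these bounds in (\ref{test}), and letting first $n\to\infty$ and then
$\eta\to0$, we obtain (\ref{goal}).
\end{proof}

\section{INCREASING FAMILIES OF CRACKS}\label{incr}

From now on $g\in AC([0,1];H^1(\Om))$ is fixed and $f(t):=\nabla g(t)$. Given
an increasing map $K\colon[0,1]\to\K$, we set
$$
P(t):=P_{K(t)}\,,\qquad E(t):=\E(g(t),K(t))\,.
$$
By Lemma~\ref{dual}, condition (f) of Theorem~\ref{main} reads
$\dot E(t)=2(P(t)f(t)|\dot f(t))$ for a.e.\ $t$. In this section we show that
it is equivalent to (e).

\begin{lemma}\label{cont}
Let $K\colon[0,1]\to\K$ be increasing. For every $t$ outside a countable set we
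have $\lim_{s\to t}P(s)h=P(t)h$ for all $h\in L^2$.
\end{lemma}

\begin{proof}
Fix $h$. By (\ref{mono}) the function $t\mapsto\|P(t)h\|^2$ is monotone, and
$t\mapsto P(t)h$ is continuous wherever this function is. This leaves only
countably many exceptional points. We conclude by letting $h$ vary in a
countable dense subset of $L^2$, since the operators $P(t)$ are contractions.
\end{proof}

\begin{lemma}\label{ef}
If $K\colon[0,1]\to\K$ is increasing and satisfies (d), then conditions (e) and
(f) are equivalent.
\end{lemma}

\begin{proof}
By Lemma~\ref{dual}, for all $s,t\in[0,1]$,
$$
\E(g(t),K(s))-E(t)=E(s)-E(t)-\big(P(s)(f(s)+f(t))\,\big|\,f(s)-f(t)\big)\,.
$$
For a.e.\ $t$ both $E$ and $f$ are differentiable at $t$ and the conclusion of
Lemma~\ref{cont} holds. For these $t$ we divide by $s-t$ and let $s\to t$,
obtaining
$$
\frac{d}{ds}\E(g(t),K(s))\Big|_{s=t}=\dot E(t)-2(P(t)f(t)|\dot f(t))\,.
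$$
The equivalence follows.
\end{proof}

\section{IRREVERSIBLE QUASI-STATIC EVOLUTION}\label{evol}

This section contains the proof of Theorem~\ref{main}. We first check that the
incremental problems can be solved.

\begin{lemma}\label{step}
For every $t\in[0,1]$ and every $H\in\K$, the functional $\E(g(t),\cdot)$ has a
minimizer among the cracks containing $H$. Every such minimizer is stable
for~$g(t)$.
\end{lemma}

\begin{proof}
A minimizing sequence has bounded length. By Theorem~\ref{classical} a
subsequence converges to a crack containing $H$, and this crack is a minimizer
by Theorem~\ref{classical}(ii) and Lemma~\ref{lsc}. The second assertion is
obvious.
\end{proof}

We shall also use the identity
\begin{equation}\label{work}
\E(g(t),H)-\E(g(s),H)=2\int_s^t(P_Hf(\tau)|\dot f(\tau))\,d\tau\,,
\end{equation}
which holds for every fixed crack $H$ by Lemma~\ref{dual}. The integrand is
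bounded in absolute value by the integrable function
$\|\dot f(\tau)\|\max_{[0,1]}\|f\|$, which does not depend on $H$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K_*$ be a minimizer of $\E(g(0),\cdot)$ among the cracks containing $K_0$.
For $n\ge1$ let $K_n^0:=K_*$ and, for $i=1,\dots,n$, let $K_n^i$ be a minimizer
of $\E(g(i/n),\cdot)$ among the cracks containing $K_n^{i-1}$. We set
$K_n(t):=K_n^{\lfloor nt\rfloor}$. The function $t\mapsto\E(g(t),K_n(t))$ obeys
(\ref{work}) between consecutive nodes $i/n$, and by minimality it can only
jump downwards at the nodes. Hence, for every $t\in[0,1]$,
\begin{equation}\label{discrete}
\E(g(t),K_n(t))\le\E(g(0),K_*)
+2\int_0^t(P_{K_n(\tau)}f(\tau)|\dot f(\tau))\,d\tau\,.
\end{equation}
In particular $\huno(K_n(t))$ is bounded uniformly in $n$ and $t$.

\smallskip
{\it The limit evolution.\/} Let $D$ be a countable dense subset of
$\overline\Om$. The functions $t\mapsto\dist(x,K_n(t))$ are monotone and
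uniformly bounded. By Helly's theorem and a diagonal argument, along a
subsequence (not relabelled) they converge for all $x\in D$ and all
$t\in[0,1]$. For each $t$, all cluster points of $(K_n(t))$ then have the same
distance function, so they coincide. By Theorem~\ref{classical} we conclude
that $K_n(t)\to K(t)$ for some $K(t)\in\K$. The map $K$ is increasing and
$K(0)=K_*$, which gives (a) and (b). We use for it the notation $P(t)$ and
$E(t)$ of Section~\ref{incr}.

The crack $K_n(t)$ is stable for $g(\lfloor nt\rfloor/n)$, and these data
converge to $g(t)$. By Theorem~\ref{closure}, for every $t\in[0,1]$,
\begin{equation}\label{limit}
K(t)\hbox{ is stable for }g(t)\qquad\hbox{and}\qquad
P_{K_n(t)}f(t)\to P(t)f(t)\hbox{ in }L^2\,.
\end{equation}

\smallskip
{\it The energy balance.\/} We claim that, for every $t\in(0,1]$,
\begin{equation}\label{balance}
E(t)=E(0)+2\int_0^t(P(\tau)f(\tau)|\dot f(\tau))\,d\tau\,.
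\end{equation}
The inequality $\le$ follows by passing to the limit in (\ref{discrete}), using
(\ref{limit}), Theorem~\ref{classical}(ii), and dominated convergence. To prove
the opposite inequality, fix an integer $k\ge1$ and let $s_j:=jt/k$. The
stability of $K(s_{j-1})$ gives $E(s_{j-1})\le\E(g(s_{j-1}),K(s_j))$. Therefore,
by (\ref{work}),
$$
E(s_j)-E(s_{j-1})\ge2\int_{s_{j-1}}^{s_j}(P(s_j)f(\tau)|\dot f(\tau))\,d\tau\,.
$$
We sum over $j=1,\dots,k$ and let $k\to\infty$. By Lemma~\ref{cont} and
dominated convergence we obtain the inequality $\ge$ in (\ref{balance}).

\smallskip
{\it Conclusion.\/} Equality (\ref{balance}) implies (d) and (f), and (e)
follows from Lemma~\ref{ef}. To prove (c), let $t\in(0,1]$ and let $H\in\K$
contain $\bigcup_{s<t}K(s)$. By (\ref{limit}) we have $E(s)\le\E(g(s),H)$ for
every $s<t$. Both sides are continuous in $s$, hence $E(t)\le\E(g(t),H)$.
Finally, Lemma~\ref{ef} shows that any map satisfying (a)--(e) satisfies (f).
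\end{proof}

\begin{remark}{\rm
The proof also gives the convergence of the discrete scheme. By
Lemma~\ref{dual}, the gradient of the discrete displacement at time $t$ is
$P_{K_n(t)}f(\lfloor nt\rfloor/n)$. By (\ref{limit}), along the chosen
subsequence it converges to $\nabla u(t)$ strongly in $L^2$ for every
$t\in[0,1]$.
}\end{remark}

\end{document}
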